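\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{\bf Colored Halfspace Range Reporting in Three Dimensions\\
with Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $N$ colored points in $\R^3$ can be stored in
$O(N\log^{\eps}N)$ words, for any constant $\eps>0$, so that the $K$ distinct
colors in a query halfspace are reported in optimal $O(\log N+K)$ worst-case
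time. The same bounds hold for disk queries in the plane. To our knowledge,
every earlier structure with polylogarithmic search time and constant time per
color needed at least quadratic space. If a bound $K_0$ on the output is fixed
in advance, we obtain $O(\log N+K_0)$ time in linear space. As a consequence,
a point can be compared with all lower envelopes along a subpath of a catalog
path in optimal time and space.
\end{abstract}

\section{Introduction}
This paper concerns the \emph{colored halfspace range reporting} problem in
three dimensions. The input is a set of $N$ points in $\R^3$, each of which has
one of $\sigma$ colors. A query is a halfspace, and the answer is the set of
colors that occur in it. We write $K$ for the size of the answer. The halfspace
may contain far more than $K$ points, so we cannot afford to enumerate them.

We answer these queries in $O(\log N+K)$ time with $O(N\log^{\eps}N)$ words of
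space. The query time is optimal in the algebraic decision tree model, because
even with one color a query includes a membership test for a convex polygon.
The space is within a factor $\log^{\eps}N$ of linear.

By the lifting transformation, the problem includes a basic proximity query on
categorical data: which kinds of objects lie within a given distance of a given
location in the plane?

{\bf Previous and Related Work.}
The uncolored problem can be solved in $O(N)$ space and $O(\log N+K)$ time, as
shown by Afshani and Chan~\cite{AC09}. Colored range searching goes back to
Janardan and Lopez~\cite{JL93}. For halfspaces in $\R^3$, Gupta, Janardan and
Smid~\cite{GJS96} obtained $O(\log^2N+K)$ time with $O(N^{2+\eps})$ space, and
$O(N^{1/2+\eps}+K)$ time with $O(N\log^2N)$ space. This left open whether
near-linear space is compatible with query time $O(\log^{O(1)}N+K)$.

Later structures with near-linear space pay a growing factor for each color.
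Chan, He and Nekrich~\cite{CHN20} achieved $O((K+1)\log N)$ expected time.
Afshani, Nekrich and Staals~\cite{ANS25} achieved
$O(\log N+K\log(\sigma/K)\sqrt{\log N})$ time with $O(N\log N)$ space, and
$O((\log N+\sigma)\log\log N)$ time with $O(N)$ space. The difficulty is that
each color is a convex polyhedron in the dual space, and the usual test for one
polyhedron is a planar point location query. Fractional cascading for general
planar subdivisions needs nearly quadratic space on a pointer
machine~\cite{CL04}.

{\bf Our Results.}
We answer the above question affirmatively, and with the optimal search term
$O(\log N)$. Our starting point is the method of Karpinski and
Nekrich~\cite{KN11} for top-$K$ color queries on arrays. They store answers for
a sparse family of pre-defined ranges and treat the rest of a query in
subproblems of rapidly decreasing size. The elements of a subproblem are named
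by short local offsets, so a small subproblem needs few bits per element.

We carry out this plan with simplices in place of subarrays. The main new
obstacle is overlap: the subarrays of one size are disjoint, whereas an input
point may belong to many of our subproblems. Short names compensate for an
overlap of less than $\log N$, but the natural decomposition has a larger
polylogarithmic overlap. We show that, after hashing the colors a constant
number of times, almost all of each subproblem can be assembled from shared
lists whose average overlap is a small power of $\log N$.

Several other tools are borrowed. The sampling arguments are those of Clarkson
and Shor~\cite{CS89}, and recursion on the canonical triangulation of a sample
is due to Clarkson~\cite{C88}. Covering a conflict list by the lists of a few
vertices is an observation of Chan~\cite{C00}. Random splitting of the colors
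was used for this problem in~\cite{CHN20}. From~\cite{ANS25} we take the idea
of searching several simplified polyhedra together and returning an anchor with
$O(1)$ conflict lists. The pointers in section~\ref{sec:final} follow the
pattern used for ball inheritance~\cite{Ch88,CLP11}.

Our structures also improve the known bounds for the following problems.

\begin{problem}[Colored Disk Reporting]
Store $N$ colored points in the plane so that the distinct colors in a query
disk can be reported.
\end{problem}
We obtain $O(\log N+K)$ time with $O(N\log^{\eps}N)$ space. The earlier bounds
are the ones for halfspaces listed above.

\begin{problem}[Simultaneous Membership]
Store $\sigma$ convex polyhedra in $\R^3$, defined by $N$ halfspaces in total,
so that we can determine which of them contain a query point.
\end{problem}
We obtain $O(\log N+\sigma)$ time with $O(N)$ space. This removes a factor
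$\log\log N$ from the bound of~\cite{ANS25}.

\begin{problem}[Iterated Search on a Path]
Each vertex of a path holds a nonempty set of planes, with $N$ planes in total.
Given a point $q$ and a subpath $H$, decide for each vertex of $H$ whether $q$
lies above the lower envelope of its planes.
\end{problem}
We obtain $O(\log N+|H|)$ time with $O(N)$ space. The linear space structure
of~\cite{ANS25}, which can also return conflict lists, takes
$O((\log N+|H|)\log\log N)$ time.

{\bf Overview.}
Section~\ref{sec:prelim} collects the geometric tools.
Section~\ref{sec:time} achieves the optimal query time with a
quasi-polylogarithmic overhead in space. In section~\ref{sec:linear} we apply
that structure to very short lists, and obtain linear space for one output
size. In section~\ref{sec:final} the structures for different output sizes
share their addressing tables, which gives the main result; see
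Table~\ref{tbl:over}. The applications follow in section~\ref{sec:appl}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Query Time & Space (in words)\\ \hline
\cite{GJS96} & $O(\log^2N+K)$ & $O(N^{2+\eps})$\\
\cite{CHN20} & $O((K+1)\log N)$ expected & $N\log^{O(1)}N$\\
\cite{ANS25} & $O(\log N+K\log(\sigma/K)\sqrt{\log N})$ & $O(N\log N)$\\
\cite{ANS25} & $O((\log N+\sigma)\log\log N)$ & $O(N)$\\ \hline
section~\ref{sec:time} & $O(\log N+K)$ & $N2^{O((\log\log N)^2)}$\\
section~\ref{sec:linear} & $O(\log N+K_0)$ for $K\le K_0$ & $O(N)$\\
section~\ref{sec:final} & $O(\log N+K)$ & $O(N\log^{\eps}N)$\\ \hline
\end{tabular}
\caption{Colored halfspace range reporting in $\R^3$}
\label{tbl:over}
\end{table}

We work on a real RAM that also has words of $\Theta(\log N)$ bits with the
usual arithmetic and bit operations. The only reals that we store are the input
coordinates, and we apply only arithmetic operations and comparisons to them.
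General position is not assumed. All space and query bounds hold in the worst
case; random choices are made only during preprocessing, whose cost we do not
optimize. Logarithms are to base $2$.

\section{Sampling and Canonical Simplices}
\label{sec:prelim}
Write the query as $\{x: a_1x_1+a_2x_2+a_3x_3+a_4>0\}$, scaled so that
$\max_i|a_i|=1$. There are eight cases, according to which coordinate of $a$
equals $1$ or $-1$, and we build one structure for each case. The other three
coordinates form a point $q$ in the cube $Q=[-1,1]^3$. An input point becomes a
colored affine function $f$, which we call a \emph{constraint}, and the point
lies in the halfspace if and only if $f(q)>0$. In that case $q$
\emph{violates}~$f$.\footnote{For a closed halfspace we increase $a_4$ by an
infinitesimal. Our algorithms examine the query only through signs of linear
forms in $a$, and these can be evaluated symbolically.}

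For a set $F$ of constraints, $\viol(p,F)$ is the set of constraints of $F$
violated by $p$, and $\col(p,F)$ is the set of their colors. Our task is to
report $\col(q,F)$. Let $P(F)$ be the convex polytope of all points of $Q$ that
violate nothing in $F$. For a set $V$ of colors, $F-V$ consists of the
constraints of $F$ whose colors are not in $V$. If $p$ is a convex combination
of $p_1,\ldots,p_d$, then
\begin{equation}\label{eq:convex}
\viol(p,F)\subseteq\viol(p_1,F)\cup\cdots\cup\viol(p_d,F).
\end{equation}
By Carath\'eodory's theorem, each point of a polytope in $\R^3$ is a convex
combination of at most four vertices. We use the word \emph{simplex} for the
convex hull of at most four points, called its corners.

A point or an affine function is \emph{derived} if it can be computed from
$O(1)$ constraints by $O(1)$ arithmetic operations. We store it as a tuple of
constraint indices together with the name of a formula. The vertices of $P(F)$
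are derived, and a simplex with derived corners is defined by $O(1)$ derived
inequalities. The slab method of Dobkin and Lipton gives the following.

\begin{lemma}[\cite{DL76}]\label{lem:slab}
There is a constant $d\ge2$ such that any $x\ge2$ affine functions on $\R^3$
admit a ternary decision tree of size $O(x^d)$ and depth $O(\log x)$, in which
the leaf reached by $q$ determines the signs of all $x$ functions at $q$. Each
node tests the sign of an affine function that is computed from $O(1)$ of the
given functions by $O(1)$ arithmetic operations.
\end{lemma}

Take a chain $\Phi_1\subsetneq\cdots\subsetneq\Phi_i$ of nonempty faces of
$P(F)$, where $P(F)$ itself counts as a face. The convex hull of the
lexicographically smallest points of these faces is a \emph{canonical simplex}.
Let $\Sigma(F)$ be the set of canonical simplices. It includes the vertices of
$P(F)$, and $|\Sigma(F)|=O(|F|+1)$ by Euler's formula. For an integer
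$\kappa\ge1$, let $\Sigma_\kappa(F)$ be the union of the sets
$\Sigma(F-\col(p,F))$ over all $p\in Q$ with $|\col(p,F)|\le\kappa$.

\begin{lemma}\label{lem:canon}
The simplices of $\Sigma(F)$ cover $P(F)$, and
$|\Sigma_\kappa(F)|=O(\kappa^{24}(|F|+1))$.
\end{lemma}
\begin{proof}
The ray from the smallest point of a face through any other point of that face
leaves it in a proper subface. The first claim follows by induction on the
dimension.

Let $\tau\in\Sigma(F-V)$ with $|V|\le\kappa$. Consider a face $\Phi$ in its
chain, with smallest point $z$. The affine hull $\aff\,\Phi$ is cut out by the
equations of at most three constraints of $F-V$ or facets of $Q$. The points of
$Q\cap\aff\,\Phi$ that are lexicographically smaller than $z$ form a convex
set, and each of them violates a constraint of $F-V$. By Helly's theorem, three
constraints suffice to exclude all of them. Collecting at most six constraints
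for each face of the chain gives a set $D\subseteq F-V$ with $|D|\le24$. If
$D\subseteq G\subseteq F-V$, then $P(G)\cap\aff\,\Phi$ is a face of $P(G)$ that
contains $\Phi$ and has smallest point $z$. These faces form a chain, so
$\tau\in\Sigma(G)$.

Now keep each color independently with probability $1/(\kappa+1)$, and let $G$
consist of the constraints whose colors are kept. We have
$D\subseteq G\subseteq F-V$ with probability at least $(\kappa+1)^{-24}/e$.
Hence $|\Sigma_\kappa(F)|\le e(\kappa+1)^{24}\,\E|\Sigma(G)|$, and
$|\Sigma(G)|=O(|F|+1)$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $G$ be a set of constraints, $t\ge1$, and $\kappa\ge\log(|G|+2)$. Let $S$
contain each constraint of $G$ independently with probability $1/t$.\\
(a) With probability at least $1-2^{-\kappa^2}$, we have
$|\viol(p,G-V)|=O(t\kappa^2)$ for all sets $V$ of at most $\kappa$ colors and
all $p\in P(S-V)$.\\
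(b) The sum of $|\viol(u,G)|$ over the vertices $u$ of $P(S)$ has expectation
$O(|G|)$.
\end{lemma}
\begin{proof}
(a) There are $O((|G|+1)^{3+\kappa})=2^{O(\kappa^2)}$ different sets
$\viol(p,G-V)$. A set with more than $ct\kappa^2$ elements misses $S$ with
probability at most $e^{-c\kappa^2}$. Take a union bound with a large
constant~$c$.

(b) If $|G|<t$, it is enough to note that $P(S)$ has $O(|S|+1)$ vertices.
Suppose that $|G|\ge t$, and put $\lambda=1/t$. Let $u\in Q$ be a vertex of the
arrangement of $G$ and the facets of $Q$, and let $j=|\viol(u,G)|$. Let
$\alpha_u(\lambda)$ be the probability that the sampled constraints vanishing
at $u$, together with the facets of $Q$ through $u$, have normals of rank
three. Then $u$ is a vertex of $P(S)$ with probability
$\alpha_u(\lambda)(1-\lambda)^j$.

Halving the sample at random preserves a given triple with probability at least
$1/8$, so $\alpha_u(\lambda)\le8\alpha_u(\lambda/2)$. Moreover,
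$j(1-\lambda)^j\le j(1-\lambda/2)^{2j}\le2t(1-\lambda/2)^j$. The expectation is
therefore at most $16t$ times the expected number of vertices for a sample of
rate $\lambda/2$. This is $16t\cdot O(|G|/t+1)=O(|G|)$.
\end{proof}

\section{A Data Structure with $O(\log N+K)$ Query Time}
\label{sec:time}
The structures of this section will later be applied to subsets of the input,
so we describe them for an arbitrary set $F$ of $n$ constraints. We first
precompute the answers to all queries with at most $\kappa$ colors. We then
split an arbitrary query into queries of that kind.

{\bf Queries with Few Colors.}
Let $\kappa\ge\log(n+4)$ be an integer. We build a tree whose nodes are triples
$(V,R,G)$, where $V$ is a set of colors, $R\subseteq Q$ is a convex polytope,
and $G\subseteq F-V$. The root is $(\emptyset,Q,F)$. We maintain two
invariants.
\begin{itemize}
\item[(I1)] A query $q$ that reaches the node satisfies $q\in R$ and
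$V\subseteq\col(q,F)$.
\item[(I2)] Every constraint of $F-V$ that is violated somewhere in $R$ belongs
to $G$.
\end{itemize}
Put $\gamma=1/d$, with $d$ as in Lemma~\ref{lem:slab}, and let $c_0$ be a large
constant. A node is \emph{internal} if $|G|>\kappa^{c_0}$, and \emph{terminal}
otherwise.

In an internal node we fix a sample $S\subseteq G$ that has at most
$4|G|^{\gamma}$ elements and satisfies Lemma~\ref{lem:sample}(a) for
$t=|G|^{1-\gamma}$. Such a sample exists by Markov's inequality. We store the
decision tree of Lemma~\ref{lem:slab} for the constraints of $S$ and the
inequalities of all simplices in $\Sigma_\kappa(S)$. Its outcome determines
$U=\col(q,S)$. If $|V\cup U|>\kappa$, the query stops and reports an
\emph{overflow}. Otherwise, by Lemma~\ref{lem:canon}, the outcome also
identifies a simplex $\tau\in\Sigma(S-U)$ that contains $q$. The query moves to
the child
\[
(V\cup U,\;R\cap\tau,\;G_\tau),\qquad
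G_\tau=\{f\in G-U: \text{$f$ is violated by a corner of $\tau$}\}.
\]
The child satisfies (I1), and it satisfies (I2) by~(\ref{eq:convex}).

The simplex $\tau$ determines $U$. Indeed, $q\in\tau\subseteq P(S-U)$, so $U$
is exactly the set of colors of the constraints of $S$ that are violated
somewhere in $\tau$. We therefore need only one child per simplex, and a node
has $O(\kappa^{24}|G|^{\gamma})$ children. Each child has
$|G_\tau|=O(\kappa^2|G|^{1-\gamma})$, which is at most $|G|^{1-\gamma/2}$ when
$c_0$ is large. Thus the tree has height $O(\log\log(n+4))$.

In a terminal node, $R$ is defined by $O(\kappa)$ derived inequalities. Their
planes and the constraints of $G$ form an arrangement with $\kappa^{O(1)}$
vertices. We store the decision tree of Lemma~\ref{lem:slab} for $G$ and for
the inequalities of all simplices spanned by these vertices. A leaf of this
decision tree determines $U=\col(q,G)$, and $\col(q,F)=V\cup U$ by the
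invariants. By Carath\'eodory's theorem, the leaf also identifies a simplex
$\rho$ with
\[
q\in\rho\subseteq R\cap P(G-U)\subseteq P(F-(V\cup U)),
\]
where the last inclusion follows from (I2). The leaf stores $V\cup U$ if this
set has at most $\kappa$ colors, and it reports an overflow otherwise. A color
is stored as the index of some constraint of that color.

A node, with its decision tree, occupies $\kappa^{O(1)}(|G|+1)$ bits. The sum
of $|G|+1$ over the nodes of one depth grows by a factor $O(\kappa^{26})$ at
the next depth. A query spends $O(\log|G|)$ time in an internal node and
$O(\log\kappa)$ time in the terminal node. Since $\log|G|$ decreases
geometrically along its path, we have proved the following lemma.

\begin{lemma}\label{lem:few}
For $\kappa\ge\log(n+4)$, there is a structure of
$(n+1)\kappa^{O(\log\log(n+4))}$ bits that processes a query $q$ in
$O(\log(n+\kappa))$ time. If $|\col(q,F)|>\kappa$, it reports an overflow.
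Otherwise it reaches a leaf that stores $V=\col(q,F)$ and is associated with a
simplex $\rho$ such that $q\in\rho\subseteq P(F-V)$.
\end{lemma}

{\bf Arbitrary Queries.}
We may assume that $n$ exceeds a suitable constant, since otherwise we can test
every constraint. Set $\kappa=10\ceil{\log n}$. Give each color an independent
random string $\varphi$ of $2\ceil{\log n}$ bits. A \emph{block on level $j$}
consists of all constraints whose strings begin with a given prefix of length
$j$. The blocks form a binary tree. Let $\ell(k)$ be the least $j\ge0$ with
$2^j\log n\ge k$.

Suppose that $q$ has $K$ colors. The expected number of these colors in a block
on level $\ell(K)$ is at most $\log n$. By the Chernoff bound, this number
exceeds $\kappa$ with probability at most $2^{-\kappa}$. There are $O(n^3)$
different answers and $O(n)$ blocks on such a level. Hence, with probability
$1-o(1)$,
\begin{equation}\label{eq:balance}
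|\col(q,B)|\le\kappa\quad\text{for all $q$ and all blocks $B$ on levels
$j\ge\ell(|\col(q,F)|)$.}
\end{equation}
We fix such strings and store the structure of Lemma~\ref{lem:few} for every
block on the levels $0,\ldots,\ceil{\log n}$. These are $O(n)$ blocks of total
size $O(n\log n)$.

A query starts in the block on level $0$. If a block overflows, we visit its
two children; otherwise we output its stored answer. By~(\ref{eq:balance}) we
visit $O(2^{\ell(K)})=O(1+K/\log n)$ blocks, and each costs $O(\log n)$ time.
Every color is output once. The structure contains no coordinates, since it
refers to constraints only by their positions in $F$.

\begin{theorem}\label{thm:index}
Every list $F$ of $n\ge1$ constraints has an index of
$n2^{O((\log\log(n+4))^2)}$ bits with the following property. Given
constant-time access to the $i$-th constraint of $F$, we can report $\col(q,F)$
in $O(\log(n+1)+|\col(q,F)|)$ time.
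\end{theorem}

\section{A Linear Space Data Structure for Bounded Output}
\label{sec:linear}
From now on $F$ is the whole input, and blocks are defined as above with $n=N$.
Fix $0<\eps\le1$, assume that $N$ is sufficiently large, and set
\[
\kappa=10\ceil{\log N},\qquad \beta=\ceil{\log^{\eps/7}N},\qquad
t=2^{\ceil{\log\log N}^3},\qquad h=\ceil{189/\eps}.
\]
Thus $h$ is a constant and $\beta^h\ge\log^{27}N$. We call a list \emph{short}
if it has at most $t^2$ constraints. For a short list, the index of
Theorem~\ref{thm:index} takes $2^{O((\log\log\log N)^2)}=O(\beta)$ bits per
constraint. It answers a query in $O(\beta)$ time plus $O(1)$ time per reported
color.

{\bf Our Approach.}
We replace the structure of each block by a smaller one. Lemma~\ref{lem:few} is
now applied only to a sample of rate $1/t$, so its space becomes negligible. It
finds the colors that the query violates within the sample. Every violated
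constraint of another color lies in one of $O(1)$ short lists. These lists
overlap too much to be indexed directly, so we cover each of them by
$O(\kappa/\beta)$ shared lists and a small remainder. Searching all of these
takes $O(\kappa)$ time in addition to the output.

{\bf Data Structure.}
Let $S$ contain each input constraint independently with probability $1/t$. For
$r=1,\ldots,h$, let $\psi_r$ be a random function from the colors to
$\{1,\ldots,\kappa\beta\}$. All random choices are independent. Each $\psi_r$
splits a block into $\kappa\beta$ \emph{classes}, according to its value. For
each $r$, we divide these classes into $\ceil{\kappa/\beta}$ \emph{groups} of
at most $\beta^2$ classes.

We keep an array of the constraints sorted by $\varphi$ and, for each $r$, an
array sorted by $(\psi_r,\varphi)$. Every block and every class, on any level,
is a subarray of one of these $h+1$ arrays. A block with at most $t$
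constraints is a short list with direct access, and we store its index. For a
block $B$ with $|B|>t$, put $S_B=S\cap B$. We store four components.

\emph{Anchors.}
We store the structure of Lemma~\ref{lem:few} for $S_B$, with a table that
translates its indices into input indices. Consider a leaf with color set $V$
and simplex $\rho$. Each corner of $\rho$ is a convex combination of at most
four vertices of $P(S_B-V)$. We call the resulting at most $16$ vertices the
\emph{anchors} of the leaf, and the leaf points to them. All anchors belong to
$\Sigma_\kappa(S_B)$, so there are $O(\kappa^{24}(|S_B|+1))$ distinct anchors.
For an anchor $v$, define
\[
V_v=\col(v,S_B),\qquad W_v=\viol(v,B-V_v).
\]
If a leaf with color set $V$ points to $v$, then $V_v\subseteq V$. In
particular $|V_v|\le\kappa$, and Lemma~\ref{lem:sample}(a) gives
$|W_v|=O(t\kappa^2)$. The sets $W_v$ are not stored.

\emph{Hidden lists.}
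A constraint of $W_v$ with color $c$ is \emph{hidden at $v$} if
$\psi_r(c)\in\psi_r(V_v)$ for every $r$. For each anchor we store the list of
its hidden constraints, using a full word per entry, and the index of this
short list.

\emph{Shared lists.}
Let $\Gamma$ be a group. A \emph{vertex of $\Gamma$} is a vertex of
$P(S\cap(C_1\cup C_2\cup C_3))$ for some classes $C_1,C_2,C_3\in\Gamma$, not
necessarily distinct. For each such vertex $u$ we store the index of the list
\[
L(\Gamma,u)=\bigcup\{\,\viol(u,C): C\in\Gamma,\ u\in P(S\cap C)\,\}.
\]
By Lemma~\ref{lem:sample}(a), this list has $O(\beta^2t\kappa^2)$ constraints
and is short.

For an anchor $v$ and a group $\Gamma$, let $\Gamma_v$ consist of the classes
$C\in\Gamma$ with $v\in P(S\cap C)$. If $\Gamma_v$ is nonempty, we write $v$ as
a convex combination of at most four vertices $u$ of
$\bigcap_{C\in\Gamma_v}P(S\cap C)$. Each such $u$ is determined by three tight
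inequalities, and hence is a vertex of $\Gamma$. The anchor $v$ points to the
corresponding lists $L(\Gamma,u)$.

We claim that
\begin{equation}\label{eq:cover}
\text{the hidden list and the shared lists of $v$ together contain $W_v$.}
\end{equation}
Suppose that $f\in W_v$ is not hidden. For some $r$, the class $C$ of $f$ under
$\psi_r$ has no color in $V_v$. Then $v\in P(S\cap C)$, so $C\in\Gamma_v$ for
the group $\Gamma$ of $C$. By~(\ref{eq:convex}), one of the vertices $u$ chosen
for $v$ and $\Gamma$ violates $f$. Since $u\in P(S\cap C)$, we have
$f\in L(\Gamma,u)$, which proves the claim.

\emph{Pages.}
The index of a shared list needs access to the constraints of that list, and we
cannot afford a word per entry. Instead we give every class $C$ a set of
\emph{pages}. If $|C|\le t$, its only page is $C$ itself. This page is a
subarray and needs no storage; we call it \emph{direct}. If $|C|>t$, there is
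one page $\viol(w,C)$ for each vertex $w$ of $P(S\cap C)$. Every page has
$O(t\kappa^2)$ entries. By~(\ref{eq:convex}),
\begin{equation}\label{eq:pages}
\text{for $u\in P(S\cap C)$, the set $\viol(u,C)$ is covered by at most four
pages of $C$.}
\end{equation}
A shared list therefore needs a table of at most $4\beta^2$ page references,
each of $O(1)$ words. We encode a constraint of the list by a position in this
table and an offset in the page, which takes $O(\beta)$ bits. In this section,
the entries of the pages that are not direct are stored as full input indices.

{\bf Space Usage.}
With probability $1-o(1)$, property~(\ref{eq:balance}) holds and
Lemma~\ref{lem:sample}(a) holds for all blocks and classes. We discard the
other outcomes, counting their space as zero. Consider a block $B$ with
$|B|>t$, so that $\E[|S_B|+1]\le2|B|/t$.

The block has $O(\kappa)$ groups, each with $O(\beta^6(|S_B|+1))$ vertices. The
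structure of Lemma~\ref{lem:few}, the pointers of its leaves and anchors, and
all headers and page tables thus occupy $(|S_B|+1)2^{O((\log\log N)^2)}$ bits.
By the choice of $t$, this is $O(|B|)$ bits in expectation.

The anchors and the sets $V_v$ and $W_v$ depend only on $\varphi$ and $S$. Fix
these so that Lemma~\ref{lem:sample}(a) holds for $B$. The color of a
constraint in $W_v$ is not in $V_v$, so the constraint is hidden with
probability at most $(|V_v|/(\kappa\beta))^h\le\beta^{-h}$. The expected total
length of the hidden lists is therefore
\[
O\bigl(\kappa^{24}(|B|/t)\cdot t\kappa^2\cdot\beta^{-h}\bigr)=O(|B|/\log N).
\]
These lists and their indexes take $O(|B|)$ bits in expectation.

For the shared lists, let $u$ be a vertex of $\Gamma$ defined by $C_1,C_2,C_3$,
and suppose that $C_4$ contributes to $L(\Gamma,u)$. Then $u$ is also a vertex
of $P(S\cap(C_1\cup\cdots\cup C_4))$. By Lemma~\ref{lem:sample}(b),
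\[
\E\sum_u|L(\Gamma,u)|\;\le\sum_{C_1,\ldots,C_4\in\Gamma}O(|C_1|+\cdots+|C_4|)
\;=\;O\Bigl(\beta^6\sum_{C\in\Gamma}|C|\Bigr).
\]
Each constraint belongs to $h=O(1)$ groups of the block, and each entry of a
shared list costs $O(\beta)$ bits. The shared lists thus take $O(\beta^7|B|)$
bits in expectation.

Summing over the blocks, one level needs $O(\beta^7N)$ bits in expectation.
This does not count $O(1)$ words per block, the sorted arrays, or the entries
of the pages. By Lemma~\ref{lem:sample}(b), the pages of one level have $O(N)$
entries in expectation.

{\bf Answering Queries.}
In a block with at most $t$ constraints we use its index. In a larger block $B$
we proceed as follows.\\
1. We search the structure for $S_B$. If it overflows, we report an overflow;
in this case $|\col(q,B)|>\kappa$.\\
2. Otherwise we reach a leaf, and we output its set $V=\col(q,S_B)$.\\
3. For each anchor of the leaf, we query its hidden list and its shared lists
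with $q$, and output the colors that are found.

All these lists are subsets of $B$, so every color that we output is in
$\col(q,B)$. Conversely, suppose that $q$ violates a constraint $f\in B$ whose
color is not in $V$. The point $q$ is a convex combination of the anchors of
the leaf, so some anchor $v$ violates $f$. Since $V_v\subseteq V$, we have
$f\in W_v$. By~(\ref{eq:cover}), step 3 finds the color of $f$.

Step 3 searches $O(\kappa/\beta)$ short lists, each in $O(\beta)$ time plus its
output. A color occurs in at most $16(4h+1)=O(1)$ of these lists. We suppress
repetitions with one mark bit per color, and clear the marks after the query.
The time spent in $B$ is thus $O(\log N)$ if it overflows, and
$O(\log N+|\col(q,B)|)$ otherwise.

Given a bound $K_0$, we build only the level $\ell(K_0)$ and query all of its
$O(1+K_0/\log N)$ blocks. By~(\ref{eq:balance}), none of them overflows when
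$K\le K_0$. Since $\beta^7=O(\log N)$, the expected space is $O(N)$ words. By
Markov's inequality, some outcome that was not discarded meets this bound.

\begin{theorem}\label{thm:linear}
For every $K_0\le N$, there is a data structure of $O(N)$ words that answers
every colored halfspace query in $\R^3$ with at most $K_0$ colors in
$O(\log N+K_0)$ time.
\end{theorem}

\section{An $O(N\log^{\eps}N)$ Space Data Structure}
\label{sec:final}
To handle all output sizes, we store the block structures of
section~\ref{sec:linear} on all levels $0,\ldots,\ceil{\log N}$, with the same
$\varphi$, $S$ and $\psi_r$. Everything except the entries of the pages then
fits in $O(\beta^7N)$ words. Those entries would need $O(N\log N)$ words. We
replace them by offsets into larger pages, which are kept on fewer levels.

{\bf Data Structure.}
Let $t_0=t$ and $b_0=1$. For $i\ge1$, let $t_i=2^{2\beta^i}$ and
$b_i=\beta^{i-1}$. The sequence $t_i$ is increasing when $N$ is large. Let $z$
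be the first index with $t_z\ge N$. Then $z\le\ceil{7/\eps}$, and
$b_i\le\log N$ for all $i\le z$. By repeated subsampling we choose
$S=S_0\supseteq S_1\supseteq\cdots\supseteq S_z$, where $S_i$ has rate $1/t_i$.

A level is \emph{$i$-important} if it is obtained by rounding one of
$0,\ldots,\ceil{\log N}$ up to a multiple of $b_i$. There are $O((\log N)/b_i)$
such levels, and none exceeds $2\ceil{\log N}$. For a class on an $i$-important
level, we define its \emph{$i$-pages} as in section~\ref{sec:linear}, with
$t_i$ and $S_i$ in place of $t$ and $S$. An $i$-page has $O(t_i\kappa^2)$
entries, and~(\ref{eq:pages}) holds for $i$-pages with $S_i$ in place of $S$.
The $0$-pages are the pages that the shared lists refer to. All $z$-pages are
direct.

Consider an $i$-page $\viol(w,C)$ that is not direct, where $C$ is a class on
level $j$. Rounding $j$ up to a multiple of $b_{i+1}$ gives an
$(i+1)$-important level $j'$. The class $C$ is the union of
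$2^{j'-j}\le2^{\beta^i}\le\sqrt{t_i}$ classes $C'$ on level $j'$. For each of
them,
\[
w\in P(S_i\cap C)\subseteq P(S_{i+1}\cap C').
\]
By~(\ref{eq:pages}), our page is covered by at most $4\sqrt{t_i}$ of the
$(i+1)$-pages. We store a table of references to them. Each entry of our page
is encoded by a position in this table and an offset in an $(i+1)$-page. This
takes $O(\log(t_{i+1}\kappa))=O(\beta^{i+1})$ bits.

{\bf Space Usage.}
We also discard the outcomes in which Lemma~\ref{lem:sample}(a) fails for some
class and some $S_i$; they have probability $o(1)$. Fix $i<z$ and an
$i$-important level. Only the classes with more than $t_i$ constraints have
stored pages, so the expected number of stored pages is $O(N/t_i)$. Their
headers and tables take $O(N/\sqrt{t_i})$ words, which is $O(N)$ bits. By
Lemma~\ref{lem:sample}(b), they have $O(N)$ entries in expectation. Over all
$i$-important levels, the expected number of bits is
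\[
O\bigl(N\beta^{i+1}(\log N)/b_i\bigr)=O(\beta^2N\log N).
\]
There are $O(1)$ values of $i$. The expected size of the entire structure is
therefore $O(\beta^7N)=O(N\log^{\eps}N)$ words. As before, we fix an outcome
that was not discarded and meets this bound.

{\bf Answering Queries.}
To read an entry of a $0$-page, we follow at most $z=O(1)$ references until we
arrive at a direct page. The time bounds for a block are therefore unchanged.
We start in the block on level $0$ and visit the children of every block that
overflows. By~(\ref{eq:balance}), we visit $O(1+K/\log N)$ blocks. The visited
blocks that do not overflow partition the colors, so their outputs have total
size $K$. The query takes $O(\log N+K)$ time, and we obtain our main result.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, a set of $N$ colored points in $\R^3$ can be
stored in $O(N\log^{\eps}N)$ words so that the $K$ distinct colors in any query
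halfspace can be reported in $O(\log N+K)$ worst-case time.
\end{theorem}

\section{Disks, Polyhedra, and Iterated Search}
\label{sec:appl}
{\bf Colored Disk Reporting.}
Map each input point $(x,y)$ to $(x,y,x^2+y^2)$, keeping its color. The points
inside a disk are exactly those whose images lie in a corresponding halfspace,
so Theorem~\ref{thm:main} applies.

\begin{corollary}
Colored disk reporting queries can be answered in $O(\log N+K)$ time with
$O(N\log^{\eps}N)$ words.
\end{corollary}

{\bf Simultaneous Membership.}
The reduction in section~\ref{sec:prelim} works for arbitrary colored linear
forms on $\R^4$. We represent a query point $p\in\R^3$ by the vector $(p,1)$.
Each defining halfspace of the $i$-th polyhedron becomes a form of color $i$
that is positive exactly outside that halfspace. The reported colors are then
the polyhedra that do not contain $p$. We apply Theorem~\ref{thm:linear} with
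$K_0=\sigma$.

\begin{corollary}\label{cor:member}
Simultaneous membership queries can be answered in $O(\log N+\sigma)$ time with
$O(N)$ words.
\end{corollary}

{\bf Iterated Search on a Path.}
The region on or below a lower envelope is a convex polyhedron. We cut the path
into segments of $\ceil{\log N}$ vertices and store the structure of
Corollary~\ref{cor:member} for each segment. A subpath $H$ meets
$O(1+|H|/\log N)$ segments, and each segment is processed in $O(\log N)$ time.

\begin{corollary}
Iterated search queries on a path can be answered in $O(\log N+|H|)$ time with
$O(N)$ words.
\end{corollary}

\section{Conclusions}
Colored halfspace range reporting in three dimensions admits the same query
time as its uncolored version, with a factor $\log^{\eps}N$ more space. We
reach linear space only when a bound on the output is fixed in advance. Whether
$O(N)$ words suffice for query time $O(\log N+K)$ for all $K$ at once remains
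open. In our construction the extra factor comes from two places, the overlap
of the shared lists and the offsets in the pages, and both would have to be
improved.

\end{document}
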